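# Regeneration, optimal Gaussian approximation and large deviations for arbitrary homogeneous open quantum walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carbone, Girotti and Melchor Hernandez proved that the rescaled position of a homogeneous open quantum walk with finite-dimensional internal space approaches a mixture of Gaussians. We strengthen this theorem without adding any hypothesis. The whole path can be coupled to a mixture of Brownian motions with drift, with error $O(\log n)$. The Gaussian mixture is approached at rate $n^{-1/2}$ in every Wasserstein distance $W_p$, $p<\infty$. Both rates are optimal. We also prove a full large deviation principle with an explicit rate function, where only non-matching bounds were known.

## 1. Setting and results

### 1.1 The model

Let $\mathfrak h=\mathbb C^h$ and let $\mathsf A$ be a finite alphabet. For $a\in\mathsf A$ fix an operator $L_a$ on $\mathfrak h$ and a step $s_a\in\mathbb R^d$, with $\sum_aL_a^*L_a=1$. The steps need not be distinct or lie in a lattice, so several Kraus operators per step are allowed.

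For a word $w=a_1\cdots a_n$, put $|w|=n$, $L_w=L_{a_n}\cdots L_{a_1}$ and $s(w)=\sum_k s_{a_k}$. A state $\rho$ on $\mathfrak h$ defines a law on $\mathsf A^{\mathbb N}$ with cylinder probabilities
$$\mathbb P_\rho[w]=\operatorname{Tr}(L_w\rho L_w^*)=\|L_w\rho^{1/2}\|_2^2,$$
where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. Set $S_n=s_{a_1}+\dots+s_{a_n}$. For the open quantum walk started from $\sum_k\rho(k)\otimes|k\rangle\langle k|$, the displacement process $(X_n-X_0)$ has the law of $(S_n)$ with $\rho=\sum_k\rho(k)$.

Write $\mathcal L_u(X)=\sum_ae^{u\cdot s_a}L_aXL_a^*$ and $\mathcal L=\mathcal L_0$. An *enclosure* is a subspace invariant under all the $L_a$. The walk is *irreducible* if $\mathfrak h$ is its only nonzero enclosure.

We recall the following from [CGM, §4]. The recurrent subspace is an orthogonal sum $\bigoplus_jV_j$ of minimal enclosures. If $P_j$ is the orthogonal projection onto $V_j$, the limits
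$$q_j=\lim_n\operatorname{Tr}(P_j\mathcal L^n\rho)$$
exist and sum to $1$. Let $m_j$ and $D_j$ be the gradient and Hessian at $0$ of $u\mapsto\log\operatorname{spr}(\mathcal L_u|_{\operatorname{End}V_j})$, where $\operatorname{spr}$ is the spectral radius. Put
$$G_n=\sum_jq_j\,\mathcal N(\sqrt n\,m_j,D_j).$$
Grouping equivalent enclosures gives the mixture as it is written in [CGM].

### 1.2 Previous results

The central limit theorem for walks with a unique invariant state is due to Attal, Guillotin-Plantard and Sabot [AGS]. For general walks, the main theorem of [CGM] states that
$$\operatorname{dist}\big(\operatorname{Law}(S_n/\sqrt n),G_n\big)\to0 \tag{1}$$
in the Fortet–Mourier (bounded Lipschitz) distance. It concerns one time $n$ and gives no rate. To my knowledge it is the best result available in this generality.

Finer results are known under extra hypotheses.

- For functionals of the internal state, a functional CLT, a law of the iterated logarithm and Berry–Esseen bounds hold under irreducibility and purification [BFP, BHP].
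- Berry–Esseen bounds and Edgeworth expansions for such functionals hold under a Doeblin condition [HP, HPW].
- When $\mathcal L$ is primitive, general results on weakly dependent sequences apply. For example, Gouëzel's spectral method [Gz] gives a Brownian approximation with error $n^{1/4+\varepsilon}$.

The optimal error $\log n$ is known for independent sums [KMT, Za] and for classical regenerative processes [MR, BS].

A large deviation principle (LDP) for $S_n/n$ is known for irreducible walks ([CP]; see also [HG]) and for walks with no transient subspace ([CGM, Theorem 5.1]; see [GWSL] for a related continuous-time formula). In the presence of a transient subspace, [CGM, Theorem 5.2] gives upper and lower bounds that do not match in general. For classical reducible Markov chains, see [DS, Da].

### 1.3 New results

None of the following theorems assumes irreducibility, aperiodicity, recurrence, purification or invertibility of the $D_j$.

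**Theorem 1 (optimal strong approximation).** *There are $C,c>0$, depending only on $(L_a,s_a)_a$, with the following property. For every state $\rho$, one can construct on one probability space the walk $(S_n)$, an index $J$ with $\mathbb P(J=j)=q_j$, and a standard $d$-dimensional Brownian motion $B$ independent of $J$, such that*
$$\mathcal E_n:=\max_{k\le n}\big|S_k-km_J-D_J^{1/2}B_k\big|$$
*satisfies*
$$\mathbb P(\mathcal E_n>C\log n+x)\le Ce^{-cx}\qquad(n\ge1,\ x\ge0). \tag{2}$$
*In particular, $\mathcal E_n=O(\log n)$ almost surely. Conversely, in any such joint construction, $\liminf_n\mathcal E_n/\log n>0$ almost surely on $\{D_J\neq0\}$.*

Theorem 1 implies (1). It also gives Donsker's theorem and Strassen's law of the iterated logarithm for $S_n-nm_J$, conditionally on $J$. At a single time the logarithm can be removed.

**Theorem 2 (optimal rate in the generalized CLT).** *For every $p\in[1,\infty)$ there is $C_p$, independent of $\rho$ and $n$, such that*
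$$W_p\big(\operatorname{Law}(S_n/\sqrt n),G_n\big)\le C_p\,n^{-1/2}.$$
*In particular, the distance in (1) is at most $C_1n^{-1/2}$. If the steps lie in a lattice and some $j$ has $q_j>0$ and $D_j\ne0$, that distance is of exact order $n^{-1/2}$.*

The LDP requires some algebra. Let $\mathcal A=\operatorname{span}\{L_w\}$ be the unital algebra generated by the $L_a$, without taking adjoints. Its Jacobson radical $\mathcal R$ is an ideal with $\mathcal R^h=0$. Wedderburn's principal theorem [Pi] gives a vector space decomposition
$$\mathcal A=\Big(\bigoplus_i\mathcal S_i\Big)\oplus\mathcal R .$$
Here each $\mathcal S_i$ is a subalgebra isomorphic to a full matrix algebra, $\mathcal S_i\mathcal S_{i'}=0$ for $i\ne i'$, and the units $e_i$ of the $\mathcal S_i$ sum to $1$. The projections $\pi_i:\mathcal A\to\mathcal S_i$ are surjective homomorphisms.

Concretely, put the $L_a$ simultaneously in block triangular form with irreducible diagonal blocks. The families $(\pi_i(L_a))_a$ are these blocks, up to similarity. We identify each $\mathcal S_i$ with a matrix algebra and use that algebra's adjoint and Hilbert–Schmidt norm on $\mathcal S_i$.

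Call $i$ *null* if $\pi_i(L_a)=0$ for all $a$. For non-null $i$, set
$$\mathcal L_{i,u}(X)=\sum_ae^{u\cdot s_a}\pi_i(L_a)X\pi_i(L_a)^*,\qquad \Lambda_i(u)=\log\operatorname{spr}(\mathcal L_{i,u}).$$
An *admissible chain* is a sequence $\mathbf i=(i_1,\dots,i_k)$, $k\geq1$, of distinct non-null indices such that
$$e_{i_k}\mathcal A\,e_{i_{k-1}}\cdots\mathcal A\,e_{i_1}\mathcal A\,\rho\neq\{0\}. \tag{3}$$
There are finitely many such chains. Put $\Lambda_{\mathbf i}=\max_l\Lambda_{i_l}$.

**Theorem 3 (full LDP).** *For every walk and every state $\rho$, the sequence $S_n/n$ satisfies the LDP with speed $n$ and good rate function*
$$I_\rho(x)=\min_{\mathbf i\text{ admissible}}\ \sup_{u\in\mathbb R^d}\{u\cdot x-\Lambda_{\mathbf i}(u)\}.$$

If there is no transient subspace, then $\mathcal R=0$, all chains have length one, and we recover [CGM, Theorem 5.1]. Section 8 shows that in general neither bound of [CGM, Theorem 5.2] is sharp.

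There are two main new ingredients. Proposition 6 shows that every irreducible walk has exact regeneration times. Lemma 8 shows that interference along an admissible chain can be undone by inserting boundedly many letters.

## 2. Tools

In Sections 2–6, the constants $C,c>0$ in upper bounds do not depend on $n$ or on the initial state. All spaces are Polish, so couplings with a common marginal can be glued. Put $M=\max_a|s_a|$. We use three published results.

**(A) Perron–Frobenius theory** ([EH], [Wo, Ch. 6]). Let $(K_a)$ be matrices, not all zero, with no nontrivial common invariant subspace. The spectral radius of $X\mapsto\sum_aK_aXK_a^*$ is positive. It is an algebraically simple eigenvalue, with a positive definite eigenvector.

If the map also preserves the trace, its eigenvalues of modulus one are the $\ell$-th roots of unity for some $\ell\geq1$. They are algebraically simple, and there is a unitary $U$ with $K_aU=e^{2\pi i/\ell}UK_a$ for all $a$.

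**(B) Maximal coupling** (Goldstein [Go]). Any two laws on $\mathsf A^{\mathbb N}$ have a coupling $(a_k),(a_k')$ such that, for every $n$, the probability $\mathbb P(\exists k>n:a_k\ne a_k')$ equals the total variation distance between the laws of $(a_k)_{k>n}$ and $(a'_k)_{k>n}$.

**(C) Strong approximation of stopped sums** (Bashtova–Shashkin [BS, Corollary 1]). Let $(\tau_k,\Delta_k)_{k\ge1}$ be i.i.d. in $(0,\infty)\times\mathbb R^d$ with a finite exponential moment. Put
$$Z(t)=\sum_{k:\ \tau_1+\dots+\tau_k\le t}\Delta_k,\qquad m'=\frac{\mathbb E\Delta_1}{\mathbb E\tau_1},\qquad D'=\frac{\operatorname{Cov}(\Delta_1-m'\tau_1)}{\mathbb E\tau_1}.$$
The sequence can be coupled with a standard Brownian motion $B$ so that, for all $n\ge1$ and $x>0$,
$$\mathbb P\Big(\sup_{t\le n}|Z(t)-tm'-D'^{1/2}B_t|\ge C\log n+x\Big)\le Ce^{-cx}.$$

We also need a standard consequence of (A); compare [CP].

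**Lemma 4.** *Suppose the walk is irreducible. Then $\Lambda(u)=\log\operatorname{spr}(\mathcal L_u)$ extends holomorphically from real $u$ to a complex ball around $0$. On this ball,*
$$\mathbb E_\sigma e^{u\cdot S_n}=e^{n\Lambda(u)}H_n(u),$$
*where $H_n$ is holomorphic, $H_n(0)=1$, and $|H_n|\le C$ uniformly in $n$ and in the state $\sigma$. Consequently $(S_n-nm)/\sqrt n$ converges in law to $\mathcal N(0,D)$, where $m=\nabla\Lambda(0)$ and $D=\nabla^2\Lambda(0)$.*

*Proof.* Near $u=0$, the simple eigenvalue $1$ of $\mathcal L$ continues to a holomorphic eigenvalue $\lambda(u)$ of $\mathcal L_u$. For small real $u$ it is the spectral radius, by (A). Since $\mathcal L_u(UX)=e^{2\pi i/\ell}U\mathcal L_u(X)$, the $\ell$ simple eigenvalues near the unit circle are $e^{2\pi ik/\ell}\lambda(u)$. The rest of the spectrum stays in a fixed disc of radius less than $1$.

Hence $\|\mathcal L_u^n\|\le C|\lambda(u)|^n$ on a small ball. Now use $\mathbb E_\sigma e^{u\cdot S_n}=\operatorname{Tr}\mathcal L_u^n(\sigma)$. Taking $u=it/\sqrt n$ gives the last assertion. ∎

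## 3. Reduction to irreducible walks

**Lemma 5.** *For every $\rho$ there are states $\sigma_j$ supported in $V_j$ and a coupling $(S,J,S')$ such that:*

- *$S$ is the walk started from $\rho$, and $\mathbb P(J=j)=q_j$;*
- *given $J=j$, the process $S'$ is the walk started from $\sigma_j$;*
- *$\mathbb P(\sup_n|S_n-S_n'|>x)\le Ce^{-cx}$ for all $x\geq0$.*

*Proof.* The powers of $\mathcal L$ are bounded, so its eigenvalues of modulus one are semisimple. Let $\mathcal P$ be the sum of their spectral projections. Then $\|\mathcal L^n(1-\mathcal P)\|\le Ce^{-cn}$.

Choose $n_k\to\infty$ such that $z^{n_k}\to1$ for each of these eigenvalues $z$. Then $\sigma:=\mathcal P\rho=\lim_k\mathcal L^{n_k}\rho$ is a state, and $\operatorname{Tr}(P_j\sigma)=q_j$. Since $\sum_jq_j=1$, it is supported in $\bigoplus_jV_j$.

Put $\sigma_j=P_j\sigma P_j/q_j$, choosing $\sigma_j$ arbitrarily if $q_j=0$. The identity $L_wP_j=P_jL_wP_j$ gives $\operatorname{Tr}(L_wP_j\sigma P_{j'}L_w^*)=0$ for $j\ne j'$. Therefore
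$$\mathbb P_\sigma=\sum_jq_j\mathbb P_{\sigma_j}. \tag{4}$$

Under $\mathbb P_\rho$, the sequence $(a_k)_{k>n}$ has law $\mathbb P_{\mathcal L^n\rho}$, and likewise for $\sigma$. The total variation distance between these two shifted laws is at most $\|\mathcal L^n(\rho-\sigma)\|_1\le Ce^{-cn}$.

By (B), we can couple $\mathbb P_\rho$ and $\mathbb P_\sigma$ so that the letters agree after a time $T$ with $\mathbb P(T>n)\le Ce^{-cn}$. The two walks then satisfy $\sup_n|S_n-S_n'|\le2MT$. Finally, adjoin the label $J$ of the mixture (4). ∎

## 4. Every irreducible walk regenerates

**Proposition 6.** *Suppose the walk is irreducible and starts from any state $\sigma$. On an extension of the probability space there are integer random times $1\le T_0<T_1<\cdots$ such that the pairs*
$$(\tau_k,\Delta_k)=(T_k-T_{k-1},\ S_{T_k}-S_{T_{k-1}}),\qquad k\ge1,$$
*are i.i.d. and independent of $T_0$. Their law does not depend on $\sigma$, and*
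$$\mathbb P(T_0>x)+\mathbb P(\tau_1>x)\le Ce^{-cx}.$$

This plays the role of Nummelin splitting [Nu], but it needs no minorization for the chain of internal states. Instead we use the unitary freedom in Kraus decompositions, mixing only words that have the same length and displacement.

### 4.1 A homogeneous operator of minimal rank

The *type* of a word is its vector of letter counts $g\in\mathbb Z_{\ge0}^{\mathsf A}$. The type determines the length $|g|$ and the displacement of the word. Let
$$\mathcal A_g=\operatorname{span}\{L_w:w\text{ has type }g\},$$
so that $\mathcal A_g\mathcal A_{g'}\subset\mathcal A_{g+g'}$. Call the elements of $\bigcup_g\mathcal A_g$ *homogeneous*.

Choose a nonzero homogeneous operator $K\in\mathcal A_{g_0}$ of the smallest possible rank $r$. Since $\sum_a(L_aK)^*L_aK=K^*K$, some $L_aK$ is nonzero, and it also has rank $r$. We may therefore assume that $N:=|g_0|\ge2$. Put
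$$E=\operatorname{ran}K,\qquad \mathcal B_g=\{KT|_E:T\in\mathcal A_g\}\subset\operatorname{End}E,\qquad\mathcal B=\bigcup_g\mathcal B_g .$$
Each $\mathcal B_g$ is a linear space, and $\mathcal B_g\mathcal B_{g'}\subset\mathcal B_{g+g'+g_0}$.

If $r=1$, applying $K$ resets the internal state. The next lemma handles general $r$. It says that $E$ behaves like a dark subspace in the sense of Maassen and Kümmerer [MK].

**Lemma 7.** *Let $(X_\gamma)$ be a countable family in $\mathcal B$ with $\sum_\gamma X_\gamma^*X_\gamma=1_E$. Then $X_\gamma^*X_\gamma=p_\gamma1_E$ for numbers $p_\gamma\ge0$ that sum to $1$.*

*Proof.* If $X=KT|_E\in\mathcal B$, the range of $X$ is the range of the homogeneous operator $KTK$. By minimality of $r$, the operator $X$ is zero or invertible.

Let $X,Y\in\mathcal B_g$ with $Y\ne0$, and let $z$ be an eigenvalue of $Y^{-1}X$. Then $X-zY\in\mathcal B_g$ is singular, hence zero. So $\dim\mathcal B_g\le1$ for every $g$.

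For nonzero $X\in\mathcal B_g$ and $Y\in\mathcal B_{g'}$, both $XY$ and $YX$ are nonzero elements of $\mathcal B_{g+g'+g_0}$. Hence $XYX^{-1}=zY$ for a scalar $z$. Taking determinants gives $z^r=1$.

By irreducibility and Burnside's theorem, the $L_w$ span $\operatorname{End}\mathfrak h$. Since $K$ maps onto $E$, the set $\mathcal B$ spans $\operatorname{End}E$. Fix a basis of $\operatorname{End}E$ contained in $\mathcal B$. For every nonzero $X\in\mathcal B$, the map $Y\mapsto XYX^{-1}$ is diagonal in this fixed basis, with entries of modulus one. Its norm, which equals $\|X\|\,\|X^{-1}\|$, is therefore bounded by a constant $C_0$ independent of $X$. Since $\|X^{-1}\|^{-1}$ is the smallest singular value of $X$, we get
$$\|X\|\le C_0|\det X|^{1/r}\qquad\text{for all }X\in\mathcal B. \tag{5}$$

Put $p_\gamma=|\det X_\gamma|^{2/r}$. The arithmetic–geometric mean inequality gives
$$p_\gamma\le\tfrac1r\operatorname{Tr}X_\gamma^*X_\gamma, \tag{6}$$
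and the right-hand sides sum to $1$. On the other hand, $\mathcal B$ is closed under products, so (5) gives, for every $k$,
$$1=\frac1r\sum_{\gamma_1,\dots,\gamma_k}\|X_{\gamma_k}\cdots X_{\gamma_1}\|_2^2\le C_0^2\Big(\sum_\gamma p_\gamma\Big)^k .$$
Thus $\sum_\gamma p_\gamma\ge1$, and equality holds in (6) for every $\gamma$. This forces all eigenvalues of $X_\gamma^*X_\gamma$ to equal $p_\gamma$. ∎

### 4.2 Proof of Proposition 6

**Step 1: a second Kraus family.** Write $K=\sum_wc_wL_w$, summing over the words of type $g_0$. Rescale $K$ so that $\sum_w|c_w|^2=1$. Fix one word $\star$ of type $g_0$. Choose a unitary matrix $(c_{bw})$, indexed by the words of type $g_0$, whose row $\star$ is $(c_w)$.

For $b$ in the new alphabet $\mathsf B=\mathsf A\sqcup\mathsf A^N$, define
$$M_b=\begin{cases}2^{-1/2}\sum_wc_{bw}L_w&\text{if $b$ has type }g_0,\\ 2^{-1/2}L_b&\text{otherwise.}\end{cases}$$
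Each $M_b$ is homogeneous, and $M_\star=K/\sqrt2$. By unitarity, for each type $g$ of length $1$ or $N$,
$$\sum_{b\text{ of type }g}M_bXM_b^*=\frac12\sum_{w\text{ of type }g}L_wXL_w^*. \tag{7}$$
In particular $\sum_bM_b^*M_b=1$. Let $(b_i)_{i\geq1}$ be the outcome sequence of the family $(M_b)$ started from $\sigma$.

Cut the original sequence $(a_k)$ into consecutive blocks. Take the block lengths i.i.d., uniform on $\{1,N\}$ and independent of $(a_k)$. By (7), the sequence of types of these blocks has the same law as the sequence of types of the $b_i$. Couple the two processes so that the type sequences coincide. Then
$$S_{|b_1|+\dots+|b_i|}=s(b_1)+\dots+s(b_i)\qquad\text{for all }i. \tag{8}$$

**Step 2: the outcome $\star$ occurs quickly.** For $\psi\ne0$, the spaces $\operatorname{span}\{L_w\psi:|w|\le k\}$ increase strictly with $k$ until they become invariant. By irreducibility they equal $\mathfrak h$ at $k=h-1$. Hence $KL_w\psi\ne0$ for some $w$ with $|w|<h$. It follows that
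$$\sum_{|w|<h}2^{-|w|-1}L_w^*K^*KL_w\ge\delta\,1$$
for some $\delta>0$.

The expectation of this operator in a state is the probability, starting from that state, of seeing fewer than $h$ single letters followed by $\star$. So, given any past, $\star$ occurs among the next $h$ outcomes with probability at least $\delta$. The waiting times for $\star$ therefore have geometric tails, uniformly in $\sigma$.

**Step 3: the cycles are independent.** Let $\Gamma$ be the set of finite strings over $\mathsf B$ that contain $\star$ exactly once, at the end. For $\gamma\in\Gamma$, let $M_\gamma$ be the corresponding ordered product. Step 2 holds for every initial state, so $\sum_{\gamma\in\Gamma}M_\gamma^*M_\gamma=1$.

Each $M_\gamma$ has the form $KT$ with $T$ homogeneous. Thus $M_\gamma$ maps $\mathfrak h$ into $E$, and Lemma 7 applies to $X_\gamma=M_\gamma|_E$.

Cut $(b_i)$ after each occurrence of $\star$. The probability that the first $k+1$ pieces are $\gamma_0,\dots,\gamma_k$ is
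$$\|M_{\gamma_k}\cdots M_{\gamma_1}M_{\gamma_0}\sigma^{1/2}\|_2^2=\|M_{\gamma_0}\sigma^{1/2}\|_2^2\;p_{\gamma_1}\cdots p_{\gamma_k}.$$
So the pieces are independent, and all but the first have law $(p_\gamma)$.

Let $T_k$ be the sum of the lengths $|b_i|$ over the pieces $0,\dots,k$. By (8), the pair $(\tau_k,\Delta_k)$ is a fixed function of piece $k$. The tail bounds follow from Step 2, since $|b_i|\le N$. ∎

## 5. Proof of Theorem 1

**The irreducible case.** Apply (C) to the pairs of Proposition 6. They have an exponential moment because $|\Delta_1|\le M\tau_1$. For integers $0\le k\le n$,
$$|S_k-(S_{T_0+k}-S_{T_0})|\le2MT_0,\qquad |S_{T_0+k}-S_{T_0}-Z(k)|\le M\max_{i\le n+1}\tau_i .$$
A union bound gives $\mathbb P(\max_{i\le n+1}\tau_i>y)\le C(n+1)e^{-cy}$. Together with (C) and the tail bound on $T_0$, this proves (2) with drift $m'$ and covariance $D'$.

In particular, $(S_n-nm')/\sqrt n$ converges in law to $\mathcal N(0,D')$. Comparing with Lemma 4 gives $m'=m$ and $D'=D$, that is,
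$$m=\frac{\mathbb E\Delta_1}{\mathbb E\tau_1},\qquad D=\frac{\operatorname{Cov}(\Delta_1-m\tau_1)}{\mathbb E\tau_1}. \tag{9}$$

**The general case.** Take the coupling of Lemma 5. Conditionally on $J=j$, apply the irreducible case to $S'$, which is a walk on $V_j$. The resulting process $B$ is a standard Brownian motion given each value of $J$, so it is independent of $J$. Adding the error $\sup_n|S_n-S_n'|$ preserves (2), with new constants. The almost sure bound follows from Borel–Cantelli with $x=(2/c)\log n$.

**Optimality.** We use the classical Erdős–Rényi argument. Fix $j$ with $D_j\ne0$, and put $M'=M+|m_j|$ and $\ell=\lceil\varepsilon\log n\rceil$. Consider $\lfloor n/\ell\rfloor$ consecutive intervals of length $\ell$ in $[0,n]$.

On each interval, independently, the increment of $D_j^{1/2}B$ has norm greater than $(M'+2)\ell$ with probability at least $e^{-C\ell}$. For small $\varepsilon$ this is at least $cn^{-1/2}$. So the probability that no interval has such an increment is summable in $n$. Almost surely, one does for all large $n$.

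On that interval, the increment of $S_k-km_j$ has norm at most $M'\ell$. Hence $\mathcal E_n\ge\ell$ on $\{J=j\}$ for all large $n$, whatever the coupling. ∎

## 6. Proof of Theorem 2

By Lemma 5, and by mixing couplings over $j$, it suffices to prove
$$W_p\big(\operatorname{Law}(S_n-nm),\mathcal N(0,nD)\big)\le C_p$$
for an irreducible walk, uniformly in the initial state. We may assume that $n$ is large. The use of Edgeworth expansions for transport bounds is known for independent sums; see [Bo].

**Step 1: degenerate directions.** Let $\Pi$ be the orthogonal projection onto $\ker D$. By (9), $\Pi(\Delta_k-m\tau_k)=0$ almost surely. With $O_n=\min\{T_k-n:T_k\ge n\}$, this gives
$$|\Pi(S_n-nm)|\le C(T_0+O_n).$$
Since $\tau_{k+1}$ is independent of $T_k$ and $\sum_k\mathbb P(T_k=t)\le1$,
$$\mathbb P(O_n>x)\le\mathbb P(T_0>x)+\sum_{t<n}\mathbb P(\tau_1>n-t+x)\le Ce^{-cx}.$$
Thus $\Pi(S_n-nm)$ is bounded in $L^p$, and only the component in $\operatorname{ran}D$ remains.

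If $D=0$ we are done. Otherwise, replace the steps by $D^{-1/2}(1-\Pi)(s_a-m)\in\operatorname{ran}D$. We may then assume that $m=0$ and that $D$ is the identity of $\mathbb R^d$.

Put $\varepsilon=n^{-1/2}$ and let $\varphi$ be the standard Gaussian density. We must show that $W_p(\operatorname{Law}(\varepsilon S_n),\varphi)\le C\varepsilon$.

**Step 2: smoothing and expansion.** Put $\psi(\theta)=\Lambda(i\theta)$. Choose $\delta>0$ so that Lemma 4 holds on the ball of radius $2\delta$, and $\operatorname{Re}\psi(\theta)\le-|\theta|^2/4$ for real $\theta$ with $|\theta|\le\delta$.

Let $\zeta$ be an independent random vector with all moments finite, whose characteristic function $\hat\zeta$ is smooth and supported in $\{|\theta|<\delta\}$. For instance, give $\zeta$ a density proportional to $|\hat g|^2$, where $g$ is a smooth bump function of small support. Adding $\varepsilon\zeta$ changes a law by $O(\varepsilon)$ in $W_p$.

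Let $f_n$ be the density of $\varepsilon(S_n+\zeta)$. Its characteristic function is $F_n(\varepsilon,t)$, where
$$F_n(\eta,t)=\hat\zeta(\eta t)\,H_n(i\eta t)\,\exp\big(\eta^{-2}\psi(\eta t)\big),$$
read as $0$ when $|\eta t|\ge\delta$. We have
$$\eta^{-2}\psi(\eta t)=\int_0^1(1-y)\;t\cdot\nabla^2\psi(y\eta t)\,t\;dy .$$
So the exponent is smooth at $\eta=0$, where it equals $-|t|^2/2$. For $|\eta t|\le\delta$, its real part is at most $-|t|^2/4$, and its $k$-th derivative in $\eta$ is $O(|t|^{k+2})$. By Cauchy's estimates, each derivative of $H_n$ is bounded uniformly in $n$ on the ball of radius $\delta$.

Fix an integer $Q\ge2p+d$. The preceding bounds give
$$|\partial_\eta^QF_n(\eta,t)|\le C(1+|t|)^{3Q}e^{-|t|^2/4}\qquad(0\le\eta\le1,\ t\in\mathbb R^d).$$
Taylor's formula in $\eta$ now yields
$$F_n(\varepsilon,t)=e^{-|t|^2/2}\big(1+\varepsilon A_n(t)\big)+O\big(\varepsilon^Q(1+|t|)^{3Q}e^{-|t|^2/4}\big).$$
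Here $A_n$ is a polynomial whose degree and coefficients are bounded in $n$. Also $A_n(0)=0$, because $F_n(\eta,0)=1$.

Thus $e^{-|t|^2/2}A_n(t)$ is the Fourier transform of a linear combination of derivatives of $\varphi$ of order at least one. Fourier inversion and taking real parts give
$$\sup_x\big|f_n-\varphi+\varepsilon\operatorname{div}(\varphi v_n)\big|\le C\varepsilon^Q, \tag{10}$$
where $v_n$ is a real polynomial vector field with bounded degree and coefficients.

**Step 3: transport.** Take a smooth compactly supported function $\chi$ with $0\le\chi\le1$ and $\chi=1$ on the unit ball. Put
$$\chi_n(x)=\chi(x/\log n),\qquad g_n=\varphi-\varepsilon\operatorname{div}(\chi_n\varphi v_n).$$
Then $\int g_n=1$, and $|g_n/\varphi-1|\le C\varepsilon(\log n)^C\le\frac12$ for large $n$. So $g_n$ is a probability density. The cutoff changes (10) by less than any power of $\varepsilon$, so $\sup|f_n-g_n|\le C\varepsilon^Q$.

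Both densities have $2p$-th moments bounded in $n$. For $g_n$ this follows from $g_n\le2\varphi$. For $f_n$, apply Lemma 4 with $u$ equal to $\pm\varepsilon$ times each coordinate vector.

Use a coupling that leaves the common mass $\min(f_n,g_n)$ in place, and split the resulting integral at $|x|=1/\varepsilon$. This gives
$$W_p^p(f_n,g_n)\le2^{p-1}\int|x|^p|f_n-g_n|\,dx\le C\varepsilon^{Q-p-d}+C\varepsilon^p\le C\varepsilon^p .$$

To compare $g_n$ with $\varphi$ we use Moser's flow. For $y\in[0,1]$, put
$$g_{n,y}=(1-y)\varphi+yg_n,\qquad b_y=\varepsilon\chi_n\varphi v_n/g_{n,y}.$$
The field $b_y$ is smooth and compactly supported, and $\partial_yg_{n,y}+\operatorname{div}(g_{n,y}b_y)=0$. Its flow therefore carries $\varphi$ to $g_{n,y}$. Since $|b_y|\le2\varepsilon|v_n|$ and $g_{n,y}\le2\varphi$,
$$W_p(\varphi,g_n)\le\int_0^1\|b_y\|_{L^p(g_{n,y})}\,dy\le C\varepsilon .$$
This proves the upper bound. The Fortet–Mourier distance is at most $W_1$.

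**Step 4: optimality.** Suppose the steps lie in a lattice $\mathbb V$ whose distinct points are at distance at least $4\kappa>0$. The function $f(x)=\min\{1,d(x,\varepsilon\mathbb V)\}$ has bounded Lipschitz norm at most $2$, and $f(\varepsilon S_n)=0$.

Take $j$ with $q_j>0$ and $D_j\ne0$. Let $Y_n\sim\mathcal N(nm_j,nD_j)$, let $e$ be a unit vector in $\operatorname{ran}D_j$, and put $\mathcal U=\{y:d(y,\mathbb V)<\kappa\}$. The sets $\mathcal U$ and $\mathcal U+2\kappa e$ are disjoint. The total variation distance between the laws of $Y_n$ and $Y_n+2\kappa e$ tends to $0$. Hence $\limsup_n\mathbb P(Y_n\in\mathcal U)\le\frac12$.

Testing against $f/2$ gives
$$\liminf_n\sqrt n\,\operatorname{dist}\big(\operatorname{Law}(S_n/\sqrt n),G_n\big)\ge q_j\kappa/4>0.\qquad∎$$

## 7. Proof of Theorem 3

In this section constants may depend on $\rho$, and $B(x,\delta)$ denotes an open ball. Define finite measures on $\mathbb R^d$ by
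$$\mu_n^i=\sum_{|w|=n}\|\pi_i(L_w)\|_2^2\;\delta_{s(w)},$$
where $\pi_i(L_\emptyset)=e_i$.

Let $i$ be non-null. The Laplace transform of $\mu_n^i$ is $\operatorname{Tr}\mathcal L_{i,u}^n(1)$. Since $\pi_i$ is surjective, (A) applies to $\mathcal L_{i,u}$ for every real $u$. Bounding the identity above and below by multiples of the positive definite eigenvector gives
$$C(u)^{-1}e^{n\Lambda_i(u)}\le\int e^{u\cdot y}\,d\mu_n^i(y)\le C(u)\,e^{n\Lambda_i(u)}. \tag{11}$$
Hence $\Lambda_i$ is convex. It is real analytic because the leading eigenvalue is positive and simple.

### 7.1 Upper bound

Write $L_a=\sum_i\pi_i(L_a)+R_a$ with $R_a\in\mathcal R$, and expand the product $L_w$ for a word of length $n\ge h$. Terms with $h$ or more factors from $\mathcal R$ vanish. So $L_w\rho^{1/2}$ is a sum of terms
$$\pi_{i_k}(L_{w_k})R_{c_{k-1}}\cdots R_{c_1}\pi_{i_1}(L_{w_1})\rho^{1/2},\qquad w=w_1c_1w_2\cdots c_{k-1}w_k, \tag{12}$$
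where $k\le h$, the $c_l$ are letters, and the words $w_l$ may be empty.

The *pattern* of a term consists of $k$, the indices $i_l$, the letters $c_l$ and the lengths $n_l=|w_l|$. There are at most $Cn^h$ patterns. Call a pattern *active* if (12) is nonzero for some words of these lengths. By Cauchy–Schwarz and equivalence of norms, we have the inequality of measures
$$\operatorname{Law}(S_n)\le Cn^h\sum_{\text{active patterns}}\delta_{s(c_1\cdots c_{k-1})}*\mu_{n_1}^{i_1}*\dots*\mu_{n_k}^{i_k}. \tag{13}$$

Consider an active pattern. If $i_l$ is null then $n_l=0$. Since $\sum_ln_l=n-k+1>0$, some index is non-null. The sequence $(i_1,\dots,i_k)$ satisfies (3), and (3) is preserved when indices are deleted. Deleting null indices and repetitions therefore leaves an admissible chain $\mathbf i$.

By (11), the corresponding measure in (13) has Laplace transform at most $C(u)e^{n\Lambda_{\mathbf i}(u)}$. Its mass on $nB(x,\delta)$ is thus at most
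$$C(u)\exp\big(-n[u\cdot x-\Lambda_{\mathbf i}(u)-\delta|u|]\big).$$
Given a real number $\alpha<I_\rho(x)$, choose for each of the finitely many admissible chains a vector $u$ with $u\cdot x-\Lambda_{\mathbf i}(u)>\alpha$. Summing in (13) and then letting $\alpha\uparrow I_\rho(x)$ gives
$$\lim_{\delta\downarrow0}\limsup_n\frac1n\log\mathbb P_\rho\big(S_n/n\in B(x,\delta)\big)\le-I_\rho(x).$$
Since $S_n/n$ stays in a fixed compact set, a finite covering gives the upper bound for every closed set.

### 7.2 Undoing interference

The terms (12) can cancel one another, so (13) cannot simply be reversed. The next lemma replaces that missing inequality. For irreducible families of matrices, the use of bounded connecting words appears in Feng [Fe]. The new point here is the passage between different blocks.

**Lemma 8.** *Let $(i_1,\dots,i_k)$ be admissible. There is $C$ such that, for all words $w_1,\dots,w_k$,*
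$$\prod_{l=1}^k\|\pi_{i_l}(L_{w_l})\|_2^2\le C\sum_{|v_0|,\dots,|v_k|\le h^2}\mathbb P_\rho[v_0w_1v_1\cdots w_kv_k]. \tag{14}$$

*Proof.* Put $\mathcal R^0=\mathcal A$. Choose integers $r_0,\dots,r_k\ge0$ with the largest possible sum such that
$$\mathcal R^{r_k}e_{i_k}\mathcal R^{r_{k-1}}\cdots\mathcal R^{r_1}e_{i_1}\mathcal R^{r_0}\rho^{1/2}\ne\{0\}.$$
Such a choice exists: taking all $r_l=0$ works by (3), and the sum is always less than $h$. Pick $z_l\in\mathcal R^{r_l}$ giving a nonzero product. Define a multilinear map on $\mathcal A^k$ by
$$\Phi(y_1,\dots,y_k)=(z_ky_ke_{i_k})\cdots(z_1y_1e_{i_1})\,z_0\rho^{1/2}.$$
Then $\Phi(1,\dots,1)\ne0$.

If some $y_l\in\mathcal R$, then $z_ly_l\in\mathcal R^{r_l+1}$, and $\Phi(y)=0$ by maximality. If some $y_l\in\mathcal S_i$ with $i\ne i_l$, then $y_le_{i_l}=0$, and again $\Phi(y)=0$. So $\Phi$ vanishes whenever some $y_l\in\ker\pi_{i_l}$. It therefore factors as
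$$\Phi(y)=\tilde\Phi(\pi(y)),\qquad\pi(y)=\pi_{i_1}(y_1)\otimes\dots\otimes\pi_{i_k}(y_k),$$
where $\tilde\Phi$ is a nonzero linear map on the full matrix algebra $\mathcal M=\mathcal S_{i_1}\otimes\dots\otimes\mathcal S_{i_k}$.

Fix a basis $\mathcal F$ of $\mathcal A$, and consider the quadratic form on $\mathcal M$ given by
$$Y\mapsto\sum_{f,f'\in\mathcal F^k}\big\|\tilde\Phi\big(\pi(f)Y\pi(f')\big)\big\|_2^2 .$$
The elements $\pi(f)$ span $\mathcal M$. So the null space of this form is a two-sided ideal contained in $\ker\tilde\Phi$. Since $\mathcal M$ is simple and $\tilde\Phi\neq0$, the form is positive definite. Evaluating it at $Y=\bigotimes_l\pi_{i_l}(L_{w_l})$ gives
$$\prod_l\|\pi_{i_l}(L_{w_l})\|_2^2\le C\sum_{f,f'}\|\Phi(f_1L_{w_1}f_1',\dots,f_kL_{w_k}f_k')\|_2^2 .$$

Each operator on the right has the form $x_kL_{w_k}x_{k-1}\cdots x_1L_{w_1}x_0\rho^{1/2}$. The $x_l$ belong to a finite subset of $\mathcal A$ that does not depend on the words.

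The spaces $\operatorname{span}\{L_v:|v|\le n\}$ increase strictly until they equal $\mathcal A$, and $\dim\mathcal A\le h^2$. So each $x_l$ is a linear combination of operators $L_v$ with $|v|\le h^2$. Expanding and applying Cauchy–Schwarz proves (14). ∎

### 7.3 Lower bound

Fix an admissible chain $\mathbf i=(i_1,\dots,i_k)$ and a probability vector $t=(t_1,\dots,t_k)$. Put
$$n_l=\lfloor t_ln\rfloor,\qquad\nu_n=\mu_{n_1}^{i_1}*\dots*\mu_{n_k}^{i_k}.$$
Sum (14) over all words with $|w_l|=n_l$ and $\sum_ls(w_l)\in nB(x,\delta)$.

For fixed $v_0,\dots,v_k$, the concatenated words are distinct and have a common length $n+O(1)$. Their cylinders are therefore disjoint. On each cylinder, $S_n$ differs from $\sum_ls(w_l)$ by $O(1)$, because the steps are bounded. Hence, for large $n$,
$$\nu_n\big(nB(x,\delta)\big)\le C\,\mathbb P_\rho\big(S_n/n\in B(x,2\delta)\big). \tag{15}$$

By (11), $\frac1n\log\int e^{u\cdot y}\,d\nu_n(y)$ converges to $\sum_lt_l\Lambda_{i_l}(u)$. This limit is finite and differentiable on all of $\mathbb R^d$. The Gärtner–Ellis theorem [DZ, Theorem 2.3.6] thus gives a full LDP for the normalized and rescaled measures $\nu_n$. Restoring their total mass and using (15), we obtain
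$$\liminf_n\frac1n\log\mathbb P_\rho\big(S_n/n\in B(x,2\delta)\big)\ge-\sup_u\Big\{u\cdot x-\sum_lt_l\Lambda_{i_l}(u)\Big\}.$$

The expression in braces is continuous, concave in $u$ and affine in $t$, and $t$ ranges over a compact simplex. By Sion's minimax theorem,
$$\inf_t\sup_u\Big\{u\cdot x-\sum_lt_l\Lambda_{i_l}(u)\Big\}=\sup_u\{u\cdot x-\Lambda_{\mathbf i}(u)\}.$$
Optimizing over $t$ and $\mathbf i$ gives the lower bound $-I_\rho(x)$ for every ball centred at $x$. This proves the lower bound for every open set.

Finally, $I_\rho$ is a finite minimum of lower semicontinuous functions, so it is lower semicontinuous. The lower bound shows that it is nonnegative, and infinite outside the convex hull of the steps. It is therefore a good rate function. ∎

## 8. An example: the rate function depends on a phase

Take the four unit steps $\mathrm{E,W,N,S}$ of $\mathbb Z^2$, and an orthonormal basis $f_1,f_2,f_3$ of $\mathbb C^3$. Let $\beta=\log(2+\sqrt2)$ and $\kappa=e^{-\beta/2}$. For a complex number $z$ with $|z|=1$, put
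$$L_{\mathrm E}=\kappa|f_1\rangle\langle f_1+f_2|,\quad L_{\mathrm W}=\kappa|f_2-zf_1\rangle\langle f_2|,\quad L_{\mathrm N}=|f_3\rangle\langle f_3|,\quad L_{\mathrm S}=|f_3\rangle\langle\phi| .$$
Here $\phi\in\operatorname{span}(f_1,f_2)$ is chosen so that
$$|\phi\rangle\langle\phi|=1-\kappa^2\begin{pmatrix}1&1\\1&3\end{pmatrix}.$$
The right side is positive semidefinite of rank one, and this choice gives $\sum_aL_a^*L_a=1$. Start from $\rho=|f_2\rangle\langle f_2|$.

The operators are triangular in the ordered basis $f_3,f_1,f_2$. The three diagonal blocks give the functions
$$u_2,\qquad u_1-\beta,\qquad-u_1-\beta .$$
These functions do not depend on $z$, and neither do the moduli of the matrix entries. However,
$$L_{\mathrm E}^2=\kappa L_{\mathrm E},\quad L_{\mathrm W}^2=\kappa L_{\mathrm W},\quad L_{\mathrm W}L_{\mathrm E}=0,\quad L_{\mathrm E}L_{\mathrm W}=\kappa^2(1-z)|f_1\rangle\langle f_2| .$$

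The only words that can have positive probability are $\mathrm W^j\mathrm E^k$ and $\mathrm W^j\mathrm E^k\mathrm S\,\mathrm N^l$. The two coordinates of $\phi$ are nonzero and have different moduli. So, for fixed $z$, these words have probability comparable to $e^{-\beta(j+k)}$, with one exception: the probability is zero when $z=1$ and $j,k\ge1$.

Let $\mathcal T$ be the closed triangle with vertices $(\pm1,0)$ and $(0,1)$.

- For $z\ne1$, the rate function is $\beta(1-x_2)$ on $\mathcal T$ and $+\infty$ elsewhere.
- For $z=1$, it is $\beta(1-x_2)$ on the two slanted sides of $\mathcal T$ and $+\infty$ elsewhere.

For every $z$, the only minimal enclosure is $\mathbb Cf_3$, and the enclosure generated by $f_2$ is the whole space. The bounds of [CGM, Theorem 5.2] therefore depend only on $\operatorname{spr}(\mathcal L_u)$, which does not depend on $z$. Their upper bound uses the first function above, so it is not sharp at $z=1$. Their lower bound uses only its exposed points, the three vertices of $\mathcal T$, so it is not sharp for any $z$.

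Thus the rate function is determined neither by the deformed spectral radii nor by the graph of nonzero matrix entries. Condition (3) supplies the missing information.
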